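# Sharp threshold for the smooth expansion of a released Bose-Einstein condensate with attractive interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate is released from its trap, and after a delay $t_d$ its interaction strength is switched to a negative value $g$. Using the three-dimensional Gross-Pitaevskii equation with no symmetry assumption, we determine when the expansion remains smooth, in the limit of long delay and weak noise. For noise of relative size $\delta$ and peak density $n_d$ at the switch, the threshold is $\ln(1/\delta)=\Lambda_c|g|n_dt_d/\hbar$, with an algebraic constant $\Lambda_c\approx0.4493$. For weaker noise we prove that the cloud never collapses, with or without three-body recombination. For stronger noise we prove that a localized seed grows into concentric shells in the lossless gas, and we find their spacing and formation time. The threshold is set by a nonlinear cascade toward long wavelengths, and differs from the Bogoliubov value $\sqrt3/4$. The lifetime of the smooth cloud diverges at threshold with exponent $0.389$.

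## I. Introduction

A large Bose-Einstein condensate collapses when a Feshbach resonance makes its scattering length $a_s$ negative [1]. Compton *et al.* [2] found that the collapse is slowed if the trap is removed shortly before $a_s$ changes sign. They attributed this to the kinetic energy gained in the release. Their radial simulations also produced concentric shells, but left open whether shells would survive in an asymmetric three-dimensional cloud. Here we ask how long the delay must be to keep the expansion smooth.

The scaling description of an expanding cloud [3] compares kinetic and interaction energies, and omits short-wavelength fluctuations. On the rigorous side, Cazenave and Weissler [4] showed that a sufficiently strong outgoing quadratic phase prevents blow-up, without identifying the required strength. Duyckaerts and Roudenko [5] obtained sharp criteria, but their scattering result requires the product of atom number and interaction energy to lie below that of the ground-state soliton. That product diverges for the clouds considered here. Large clouds instead decay through local modulational instability [6,7], as observed by Chin *et al.* [8]. Segur *et al.* [9] showed that damping limits the total gain of this instability, so that small enough perturbations remain small. To our knowledge, the sharp nonlinear threshold has not been found for either damping or expansion.

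In this work we find that threshold for a released condensate, together with the lifetime of the smooth cloud when it is exceeded. Expansion narrows the band of unstable wave numbers. Before an amplified mode leaves the band, it mixes with itself and seeds a longer wave, which is amplified in turn. Related combinations of growth and mixing are known in shear flows [10], parametric resonance [11], and plasma echoes [12]. Our contribution is to optimize this cascade exactly and to prove matching upper and lower bounds for the full equation. All results are analytical.

## II. Theoretical Considerations

After release at $t=0$, the condensate obeys the Gross-Pitaevskii equation

$$
i\hbar\partial_t\psi=\Big[-\frac{\hbar^2}{2m}\nabla^2+g|\psi|^2-\frac{i\hbar}{2}K_3|\psi|^4\Big]\psi,\tag{1}
$$

with $g=4\pi\hbar^2a_s/m$. The initial state is any fixed nonzero Schwartz function, such as the ground state of an anisotropic harmonic trap. For $t<t_d$ we take $g=g_0\ge0$ and neglect losses. For $t>t_d$ we take $g=-g_1<0$ and $K_3\ge0$.

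We use the lens transformation [13], $\psi=t^{-3/2}e^{imr^2/2\hbar t}\Phi(\mathbf r/t,t)$. Before the switch, $\Phi$ solves a repulsive cubic equation in the time variable $-1/t$, with decreasing coupling $g_0/t$. Its energy cannot increase, and $t\to\infty$ corresponds to a finite time. Local $H^1$ theory and persistence of regularity [14] therefore show that $\Phi$ converges in every Sobolev space to a nonzero limit. In particular, $t^3\max|\psi|^2$ tends to a constant $\mathcal N>0$.

Let $n_d$ be the peak density at $t_d$, attained at $\mathbf r_d$. Define

$$
T=\frac{g_1n_dt_d}{\hbar},\qquad \xi=\frac{\hbar}{\sqrt{mg_1n_d}},\qquad \kappa=\frac{\hbar K_3n_d}{2g_1},
$$

$$
s=t_d/t,\qquad \tau=T(1-s),\qquad \mathbf x=(s\mathbf r-\mathbf r_d)/\xi .
$$

The variable $s$ decreases from 1 to 0 during the attractive stage, and we use $s$ and $\tau$ interchangeably. With $u=\Phi/\Phi(\mathbf r_d/t_d,t_d)$, Eq. (1) becomes exactly

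$$
i\partial_\tau u=-\tfrac12\nabla^2u-s|u|^2u-i\kappa s^4|u|^4u,\qquad 0\le\tau\le T.\tag{2}
$$

We add noise $f$ at the switch:

$$
u(\mathbf x,0)=\phi(\epsilon\mathbf x)+f(\mathbf x).
$$

Here $|\phi|\le\phi(0)=1$, the derivatives of $\phi$ are bounded uniformly for large $t_d$, and $\epsilon\propto\xi/t_d\propto(Tt_d)^{-1/2}$. The noise is *admissible* if $f\in H^1\cap C^5$ and $f$ and its derivatives through fifth order are bounded by

$$
\delta=e^{-\ell T}.
$$

Its $H^1$ norm is unrestricted, so it may fill the whole cloud.

Let $U$ be the solution of Eq. (2) with the Laplacian and the noise omitted. This is the smoothly expanding cloud, with

$$
|U|^2=|\phi|^2\big[1+\tfrac45\kappa T(1-s^5)|\phi|^4\big]^{-1/2}.
$$

We measure departures from it by the *contrast* $\sup_{\mathbf x}\big||u|^2-|U|^2\big|$.

Throughout, $\ell>0$ is fixed, $T$ is large, and $t_d$ is sufficiently large given $T$. Thus $t_d\to\infty$ first, with $g_1\propto t_d^2$, and then $T\to\infty$. The symbols $c$ and $C$ denote positive constants independent of $T$.

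At the density peak, the Bogoliubov growth rate and its integral are

$$
\gamma_k(s)=\frac k2\sqrt{(4s-k^2)_+},\qquad \Gamma_k(s',s)=\int_s^{s'}\gamma_k(y)\,dy .
$$

Note that $\gamma_k(s)\le s$, with equality at $k^2=2s$. We write $\Gamma=\max_k\Gamma_k$.

A *chain* from $s'$ to $s$ is a sequence $s'=s_0\ge s_1\ge\dots\ge s_J=s$, with a wave number $k_j$ for each step. Its *value* is

$$
V=\sum_{j=0}^{J-1}2^{-j}\,\Gamma_{k_j}(s_j,s_{j+1}).\tag{3}
$$

The weights arise because each mixing event squares the amplitude. Let $\Lambda(s',s)$ be the supremum of $V$ over all chains, and put $\Lambda(s)=\Lambda(1,s)$.

## III. Results and Discussion

### A. Threshold and Lifetime

**Theorem 1 (cascade gain).** *Let $\sigma\approx0.296405$ be the real root of $\sigma^3-2\sigma^2+14\sigma-4=0$, and let $\beta=\ln2/\ln(1/\sigma)$. The function $\Lambda(s)$ is continuous and strictly decreasing, with $\Lambda(1)=0$ and*

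$$
\Lambda(0)=\Lambda_c=\frac{2\sqrt{3(4+2\sigma+\sigma^2)}}{16+2\sigma+\sigma^2}\approx0.4493 .
$$

*Moreover,*

$$
c\,s^{2+\beta}\le\Lambda_c-\Lambda(s)\le C\,s^{2+\beta}.\tag{4}
$$

*For $0<s<1$ there is a unique optimal chain without empty steps. Its last wave number satisfies $\gamma_k(s)>s/2$, except for a sequence of exceptional values of $s$ tending to zero.*

**Theorem 2 (smooth expansion).** *Let $0\le s_e<1$, $\ell>\Lambda(s_e)$, and $0\le\kappa\le1$. For every admissible noise, the solution exists for $s_e\le s\le1$, and its contrast there is at most*

$$
T^{C}e^{-[\ell-\Lambda(s_e)]T}.
$$

*In particular, if $\ell>\Lambda_c$, the cloud never collapses and its peak density is $O(t^{-3})$.*

**Theorem 3 (shells).** *Let $\kappa=0$ and $0<\ell<\Lambda_c$. Define $s_*$ by $\Lambda(s_*)=\ell$, assume that $s_*$ is not exceptional, and let $k_*$ be the last wave number of its optimal chain. Take $f=c_0\delta e^{-|\mathbf x|^2/2}$, where the constant $c_0>0$ makes $f$ admissible. For every sufficiently small fixed $\alpha>0$, the solution exists up to a time $s=s_*+o(1)$ at which*

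$$
|u|^2-|U|^2=2\alpha\,\frac{\sin k_*|\mathbf x|}{k_*|\mathbf x|}+O(\alpha^2)+o(1),\tag{5}
$$

*uniformly in $\mathbf x$. The allowed range of $\alpha$ and the constant in $O(\alpha^2)$ depend only on $\ell$.*

For exceptional $s_*$, a slightly weaker seed gives shells at an arbitrarily close time. Hence, in the lossless gas, the contrast vanishes at all times for all admissible noise if $\ell>\Lambda_c$, and does not if $\ell<\Lambda_c$. Since $T\simeq g_1\mathcal N/\hbar t_d^2$, the critical delay is

$$
t_d^{\rm crit}\simeq\left[\frac{4\pi\Lambda_c\,\hbar|a_s|\,\mathcal N}{m\ln(1/\delta)}\right]^{1/2}.\tag{6}
$$

Kinetic energy is therefore not the deciding quantity. In our limit the interaction energy per atom, at most of order $\hbar T/t_d$, vanishes, while the kinetic energy stays finite. An energy balance would give $t_d^{\rm crit}\propto|a_s|^{1/3}$ and would declare all of these clouds stable.

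Linear theory also fails near threshold. It allows only one step in Eq. (3), which gives the constant $\sqrt3/4\approx0.4330$ and predicts that a cloud surviving until $4t_d$ survives forever. The true worst-case lifetime is $t_*=t_d/s_*$, and Eq. (4) gives

$$
t_*/t_d\asymp(\Lambda_c-\ell)^{-1/(2+\beta)},\qquad 1/(2+\beta)\approx0.389 .\tag{7}
$$

The shells in Eq. (5) are spherical for any trap anisotropy, with spacing $2\pi\xi/(s_*k_*)$. Their formation requires neither atom loss nor a reversal of the overall expansion.

### B. Cascade Gain

We first prove Theorem 1. Put

$$
z_k(s)=\sqrt{(4s/k^2-1)_+},\qquad h(z)=\frac{2z}{1+z^2},
$$

so that $\gamma_k(s)=s\,h(z_k(s))$. For a step from $s'$ to $s<s'$, write $p=z_k(s')$, $q=z_k(s)$, and $r=s/s'$. Then $\Gamma_k=k^4(p^3-q^3)/12$, and $\partial_k\Gamma_k$ is proportional to $(p^3-3p)-(q^3-3q)$. The best $k$ therefore satisfies

$$
p^2+pq+q^2=3,\qquad 0\le q<1<p\le\sqrt3 .\tag{8}
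$$

For $r\le1/4$ this gives $q=0$. Otherwise $r=(1+q^2)/(1+p^2)$, which increases from $1/4$ to 1 with positive derivative as $q$ increases from 0 to 1. The best $k$ is thus unique.

*The constant.* Define

$$
\Lambda_c=\max_{0\le r\le1}\frac{\Gamma(1,r)}{1-r^2/2},\qquad D(r)=\Lambda_c\Big(1-\frac{r^2}2\Big)-\Gamma(1,r)\ge0 .
$$

The bound $\gamma_k\le s$ gives $\Lambda_c\le1/2$. Differentiating at the best $k$ gives $D'(r)=r[h(q)-\Lambda_c]$. Hence $D$ has a unique zero $\sigma$, at which $h(q)=\Lambda_c$, and $D(r)\ge c(r-\sigma)^2$.

Since $\Gamma(s',s)$ is homogeneous of degree two, Euler's relation gives $2\Gamma(1,r)=h(p)-r^2h(q)$. At $r=\sigma$ this yields $h(p)=2\Lambda_c=2h(q)$, so $\sigma=2q/p$. Equation (8) then gives $p^2=12/(4+2\sigma+\sigma^2)$. The relations $\sigma(1+p^2)=1+q^2$ and $\Lambda_c=h(p)/2$ give the stated cubic and the stated constant.

*The exponent.* For a chain from 1 to $s$ with the best $k_j$ and ratios $r_j=s_{j+1}/s_j$, the sum in Eq. (3) telescopes:

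$$
\Lambda_c-V=2^{-J}\Lambda_cs^2+\sum_{j<J}2^{-j}s_j^2D(r_j).\tag{9}
$$

Truncating or extending chains shows that $\Lambda$ is Lipschitz continuous and strictly decreasing. Taking every $r_j=\sigma$, and using $\sigma^\beta=1/2$, proves the upper bound in Eq. (4) and shows that $\Lambda(0)=\Lambda_c$.

For the lower bound, suppose that Eq. (9) is at most $\eta^2s^{2+\beta}$ for a small $\eta$. Put

$$
Z_j=2^{-j}s_j^{-\beta}=\prod_{i<j}(\sigma/r_i)^\beta .
$$

The first term of Eq. (9) gives $Z_J\le\eta^2/\Lambda_c$. On the other hand, $Z_0=1$, and $Z_i\ge1/2$ implies $|r_i-\sigma|\le C\eta s/s_i$. If this holds for all $i\le j$, then these $r_i$ are below $1/2$ and $\sum_{i\le j}|r_i-\sigma|\le2C\eta$. It follows that $Z_{j+1}\ge1/2$. Induction gives $Z_J\ge1/2$, a contradiction for small $\eta$.

*The optimal chain.* Fix $0<s<1$. Among chains with a bounded number of steps, an optimum exists by compactness. An empty step followed by a nonempty one strictly lowers the value, and empty final steps may be dropped. Stationarity in $s_j$ gives

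$$
h(p_j)=2h(q_{j-1}).\tag{10}
$$

Thus $0<q_{j-1}\le q_c:=2-\sqrt3$, and every ratio except possibly the last is below $1/3$. This bounds the number of steps in terms of $s$, so a global optimum exists.

Its last step has $\gamma_k(s)\ge s/2$, that is, $q_{J-1}\in[q_c,1)$. Otherwise we could gain by replacing the end of that step with a short new step having $k^2=2s$.

Given $J$ and $q=q_{J-1}$, Eqs. (8) and (10) determine the whole chain backward. Every $q_j$ and $r_j$ is continuous and strictly increasing in $q$, and so is $s=\prod_jr_j=:R_J(q)$. In addition, $R_1(1)=1$ and $R_{J+1}(1)=R_J(q_c)$. The intervals $R_J([q_c,1))$ are therefore disjoint, which proves uniqueness.

The exceptional values are $R_J(q_c)\approx0.306,\ 0.091,\dots$. Away from them, $J$ is locally constant and the optimal chain depends continuously on $s$. ∎

### C. Stability with Three-Body Losses

To prove Theorem 2 we need a norm that allows extended noise. We use the modulation-space norm

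$$
\|w\|=\sum_{\mathbf n\in\mathbb Z^3}\|\chi(-i\nabla-\mathbf n)w\|_\infty ,
$$

where the translates of the smooth cutoff $\chi$ form a partition of unity. It satisfies [15]

$$
\|w\|_\infty\le\|w\|,\qquad \|vw\|\le C\|v\|\|w\|,\qquad \|e^{i\tau\nabla^2/2}w\|\le C(1+|\tau|)^{3/2}\|w\| .
$$

Equation (2) is consequently locally well posed in this norm, and $H^1$ regularity persists while the norm is finite. Integration by parts gives $\|w\|\le C\|w\|_{C^4}$, so $\|f\|+\|\nabla f\|\le C\delta$. On each term of the sum, a Fourier multiplier is bounded by $C$ times the local $C^2$ norm of its symbol.

*Linear estimate.* First replace $\phi$ by a constant $A$ with $|A|\le1$. Write $u=U+e^{i\arg U}w$ with $w=a+ib$, and put

$$
\mu=s|U|^2,\qquad \lambda=\kappa s^4|U|^4,\qquad E=k^2/2 .
$$

Then $0\le\mu\le s$, and $\mu$ is nonincreasing in $\tau$. The linearized equations are

$$
\partial_\tau\hat a=E\hat b-5\lambda\hat a,\qquad \partial_\tau\hat b=(2\mu-E)\hat a-\lambda\hat b .\tag{11}
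$$

Let $M_k(\tau,\tau')$ be their propagator. Set

$$
P=|2\mu-E|+T^{-2},\qquad Q=E+T^{-2},\qquad \mathcal E=P|\hat a|^2+Q|\hat b|^2 .
$$

The loss terms only decrease $\mathcal E$, so

$$
\partial_\tau\ln\sqrt{\mathcal E}\le\frac{|PE+Q(2\mu-E)|}{2\sqrt{PQ}}+\frac{|\partial_\tau\mu|}{P}.
$$

If $E\le2\mu$, the first term is at most $\sqrt{PQ}\le\gamma_k(s)+2/T$. If $E>2\mu$, its numerator is $2\mu T^{-2}\le PQ$, and the term is at most $1/T$. Because $\mu$ is monotone, the second term integrates to at most $\ln(1+2T^2)$. Both $P/Q$ and $Q/P$ are at most $1+2T^2$. Hence

$$
|M_k(\tau,\tau')|\le CT^4e^{T\Gamma_k(s',s)}.\tag{12}
$$

The exponent $\Gamma_k$ is additive over time intervals. Differentiating Eq. (11) in $\mathbf k$ and applying Duhamel's formula therefore bounds the first two derivatives of $M_k$ by $T^Ce^{T\Gamma_k}$ for $k\le2T^2$.

For the part of $w$ with $k\ge T^2$, put $\tilde w=w-i(i\mu-2\lambda)\nabla^{-2}\bar w$. Substitution gives

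$$
\partial_\tau\tilde w=\big(\tfrac i2\nabla^2+i\mu-3\lambda\big)\tilde w+O(T^{-4}\|\tilde w\|).
$$

Since $T^{3/2}\cdot T\cdot T^{-4}\to0$, this part grows by at most $CT^{3/2}$. The full linear propagator thus has norm at most $T^Ce^{T\Gamma(s',s)}$.

*Nonlinear estimate.* As long as $\|w\|\le1$, the nonlinear terms are $O(\|w\|^2)$, and

$$
\|w(\tau)\|\le T^C\Big[\delta e^{T\Gamma(1,s)}+\int_0^\tau e^{T\Gamma(s',s)}\|w(\tau')\|^2d\tau'\Big].\tag{13}
$$

Adding a step at the front of a chain shows that

$$
\Gamma(s',s)+\tfrac12\Lambda(s,s_e)\le\Lambda(s',s_e).
$$

The weighted norm $X(\tau)=e^{T\Lambda(s,s_e)/2}\|w(\tau)\|$ therefore obeys

$$
X(\tau)\le T^C\Big[\delta e^{T\Lambda(s_e)}+\int_0^\tau X(\tau')^2d\tau'\Big].
$$

The first term is exponentially small. A continuity argument gives existence for $s\ge s_e$ and

$$
\|w\|\le X\le2T^Ce^{-[\ell-\Lambda(s_e)]T},\tag{14}
$$

uniformly in $A$, $f$, and $\kappa$.

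*The finite cloud.* Denote the solution just constructed by $u^A$, and set $u_{\rm app}(\mathbf x,\tau)=u^{\phi(\epsilon\mathbf x)}(\mathbf x,\tau)$. It has the correct initial value. It fails to solve Eq. (2) only through terms in which the Laplacian differentiates $\phi(\epsilon\mathbf x)$, and each of these carries a factor $\epsilon$.

For fixed $T$, the functions $u^A$ and $\nabla u^A$ depend smoothly on $A$ in a neighborhood of the unit disk, with norms bounded uniformly in $f$ and $\kappa$. Cut them off smoothly in $A$ and expand in Fourier series on a square. The coefficients decay faster than any power of the index $\mathbf j$, while $\|e^{i\mathbf j\cdot\phi(\epsilon\mathbf x)}\|\le C(1+|\mathbf j|)^4$, with $\phi$ regarded as a plane vector.

Thus $u_{\rm app}$ is bounded and its residual is $O(\epsilon)$, with constants depending on $T$. Gronwall's inequality shows that $u$ exists for $s\ge s_e$ and that $\|u-u_{\rm app}\|\to0$ as $t_d\to\infty$. Together with Eq. (14), this proves Theorem 2. ∎

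### D. Shell Formation

Theorem 3 requires the optimal cascade to occur without cancellation. We begin with $A=1$ and $\kappa=0$. The solution is then radial, so $\hat a$ and $\hat b$ are real. Our convention is $a(\mathbf x)=\int\hat a\,e^{i\mathbf k\cdot\mathbf x}d^3k$. The quadratic source in Eq. (11) is the transform of

$$
(N_a,N_b)=s\,(-2ab,\ 3a^2+b^2).\tag{15}
$$

We now take $\|w\|$ to be the sum of the $L^1$ and $L^\infty$ norms of $(\hat a,\hat b)$. This is again an algebra norm, so Eqs. (13) and (14) follow directly from Eq. (12).

Let $(s_j,k_j,p_j,q_j)$, $0\le j<J$, describe the optimal chain from 1 to $s_J=s_*$.

*Upper bounds.* Define the *deficit* of a chain of $J'$ steps starting at 1 to be $2^{J'-1}(\ell-V)$. Appending a step changes a deficit $d$ to $2d-\Gamma_k$. For $s>s_*$, let $d(s)$ be the least deficit of a chain ending at $s$. Since $\ell>\Lambda(s)$, only boundedly many steps matter locally. Hence $d(s)$ is positive, continuous, and attained.

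Insert Eq. (13) into itself $i$ times. Up to powers of $T$, the resulting terms are bounded by $e^{-Td(s)}$, and the remainder by $\sup X^{2^i}$ with $s_e=s$. By Eq. (14), the remainder is negligible for a large fixed $i$. Therefore

$$
\|w\|\le e^{-T[d(s)-o(1)]},\tag{16}
$$

uniformly on compact subsets of $(s_*,1]$.

We also need a bound on $d(s)$ near $s_*$. Since $s_*$ is not exceptional, we can choose $\nu$ with $s_*/2<\nu<\gamma_{k_*}(s_*)$. Near $s_*$, chains with fewer than $J$ steps have deficits bounded away from zero, by uniqueness of the optimum. All other chains have deficit at least $2^{J-1}[\Lambda(s_*)-\Lambda(s)]$.

Prolonging the last step of the optimal chain for $s$ down to $s_*$ shows that this quantity is at least $\Gamma_{k(s)}(s,s_*)$, where $k(s)\to k_*$. We may thus fix $s_a$ with $s_*<s_a<\min(2\nu,s_{J-1})$ such that

$$
d(s)\ge\nu(s-s_*)\qquad\text{for }s_*<s\le s_a .\tag{17}
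$$

*Localization.* Let $w^\circ$ be the solution with the nonlinear terms switched off for $s<s_a$. Let $d_j$ be the deficit of the first $j$ steps of the optimal chain, so that $d_{j+1}=2d_j-\Gamma_{k_j}(s_j,s_{j+1})$ and $d_J=0$.

Any other chain ending at $s_j$ has a strictly larger deficit. Otherwise, appending the remaining optimal steps would contradict Theorem 1. For $j=J$ we disregard empty final steps, which cannot occur in $w^\circ$.

Consider Duhamel's formula for $\hat w^\circ(\mathbf k,s)$. By Eqs. (12) and (16), the initial term has exponent $-T[\ell-\Gamma_k(1,s)]$, and the source at $s'$ has exponent $-T[2d(s')-\Gamma_k(s',s)]$, up to $o(T)$. Both brackets are deficits of chains. Compactness then gives the following statement.

**(L)** Fix a neighborhood of $(s_j,k_j)$. For $s$ sufficiently close to $s_{j+1}$, the contributions whose last step $(s',k)$ lies outside it have norm $O(e^{-T(d_{j+1}+c)})$. The same bound holds for the initial term if $j\ge1$, and for the entire source term if $j=0$.

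The cubic terms obey this bound too, since they contain an additional exponentially small factor.

*Absence of cancellation.* We prove by induction on $j$:

**(P$_j$)** For each $\eta>0$ there is a neighborhood of $(s,k)=(s_{j+1},k_j)$ in which, for large $T$,

$$
\hat a^\circ\ge e^{-T(d_{j+1}+\eta)},\qquad |\hat b^\circ/\hat a^\circ-q_j|\le\eta .
$$

Each optimal step is nonempty and has $q_j>0$, so it stays away from turning points. Equation (11) reduces to $\partial_\tau^2\hat a=\gamma_k^2\hat a$. The Liouville-Green approximation [16] gives, uniformly near such a step,

$$
M_k=\frac{e^{T\Gamma_k(s',s)}}{2\sqrt{zz'}}\left[\begin{pmatrix}1\\ z\end{pmatrix}\begin{pmatrix}z'&1\end{pmatrix}+o(1)\right],\tag{18}
$$

where $z=z_k(s)$ and $z'=z_k(s')$. Initially $\hat a>0$ and $\hat b=0$, so (L) and Eq. (18) prove (P$_0$).

Now assume (P$_{j-1}$), and fix a small neighborhood on which it holds with a small tolerance. Apply (L) at levels $j$ and $j-1$. Up to an error $O(e^{-T(d_{j+1}+c)})$, we may keep only the quadratic source with $s'$ near $s_j$ and both parent wave numbers near $k_{j-1}$.

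For such parents, the projection $z'\hat N_a+\hat N_b$ in Eq. (18) is a convolution of the positive amplitudes $\hat a^\circ$. By Eq. (15), its coefficient is close to

$$
s_j\,(3+q_{j-1}^2-2p_jq_{j-1}).
$$

Equation (10) gives

$$
2p_jq_{j-1}=\frac{p_j^2}{1+p_j^2}\,(1+q_{j-1}^2)<1+q_{j-1}^2,
$$

so this limiting coefficient exceeds $2s_j$. All retained contributions therefore have the same sign. Their sum is a positive multiple of $(1,z_k(s))+o(1)$.

To bound this sum below, restrict the integral to a smaller neighborhood of $(s_j,k_{j-1})$. Since $p_j>q_{j-1}$, we have $0<k_j<k_{j-1}$. Two parent wave vectors of length near $k_{j-1}$ can thus sum to one of length near $k_j$, on a set of positive measure. By (P$_{j-1}$), the restricted integral is at least

$$
\exp\{T[\Gamma_{k_j}(s_j,s_{j+1})-2d_j-\eta']\}=e^{-T(d_{j+1}+\eta')}
$$

for any prescribed $\eta'>0$, in a sufficiently small neighborhood of $(s_{j+1},k_j)$. Choosing $\eta'<\min(c,\eta)$ proves (P$_j$).

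*Growth to finite contrast.* The last step follows the method of Guo and Strauss and of Grenier [17]. Let $|w|_1$ be the $L^1$ norm of $(\hat a,\hat b)$, and let $B(\tau)$ be the integral of $\hat a^\circ$ over a thin fixed shell around $k=k_*$.

Use (L), (P$_{J-1}$), and $\partial_\tau\hat a^\circ=E\hat b^\circ$. On a small fixed interval $|s-s_*|\le\rho<s_a-s_*$, they give

$$
|w^\circ|_1\le CB,\qquad \nu\le\partial_\tau\ln B\le s_a,\qquad B\big|_{s=s_*}=e^{o(T)}.\tag{19}
$$

Hence $B$ reaches $\alpha$ at a time $s=s_*+o(1)$.

Put $v=w-w^\circ$. The symmetric part of the matrix in Eq. (11) has eigenvalues $\pm s$. Thus $|M_k|\le e^{s_a(\tau-\tau')}$ for $s'\le s_a$, with no prefactor. By Eqs. (16) and (17), sources with $s_*+\rho\le s'\le s_a$ contribute at most

$$
\exp\{-T[s_a(s-s_*)+(2\nu-s_a)\rho-o(1)]\}
$$

to $|v|_1$. By Eq. (19), this is $o(B)$ until $B$ reaches $\alpha$. As long as $|v|_1\le B\le\alpha$, the later sources contribute at most

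$$
C\int e^{s_a(\tau-\tau')}B(\tau')^2d\tau'\le\frac{C\,B(\tau)^2}{2\nu-s_a}.
$$

For small $\alpha$, continuity closes the estimate. The solution exists until $B=\alpha$, and at that time $|v|_1\le C\alpha^2+o(1)$.

By (L), the radial function $\hat a^\circ$ concentrates at $k=k_*$ as $T\to\infty$. Its inverse transform tends uniformly to $\alpha\sin(k_*|\mathbf x|)/(k_*|\mathbf x|)$. Since $|u|^2-1=2a+|w|^2$, this proves Eq. (5) for the uniform background.

For the finite cloud, take $u_{\rm app}=U(\mathbf x,\tau)+U(0,\tau)w(\mathbf x,\tau)$. Its residual consists of $\tfrac12\nabla^2U=O(\epsilon^2)$ and terms containing both $w$ and $U(\mathbf x,\tau)-U(0,\tau)$, or their conjugates. At fixed $T$, persistence of regularity shows that $w$ and its derivatives vanish uniformly at infinity. The residual therefore tends to zero in $C^4$ as $\epsilon\to0$. Gronwall's inequality in the norm of Sec. III C completes the proof of Theorem 3. ∎

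## IV. Summary

The stabilization by release reported in Ref. [2] has a sharp threshold, Eq. (6), for any trap geometry. For longer delays the expansion is smooth for all time, including in the presence of three-body loss. For shorter delays, arbitrarily large kinetic energy relative to the interaction energy does not prevent a weak seed from producing concentric shells. An inverse cascade fixes both the threshold constant and the divergence of the lifetime in Eq. (7).

These results concern worst-case noise within mean-field theory, and sharpness is proved for the lossless equation. We have not proved that the shells go on to form a singularity. The results are also asymptotic, and powers of $T$ will matter at realistic noise levels. The delay in Ref. [2] was shorter than a trap period, so we do not claim to fit those data. A test would use a longer delay and a seed of controlled size, and measure the time at which shells appear.
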